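\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Os}{\Omega^{\mathrm{spin}}}

\title[The critical decay of positive scalar curvature]
{The critical decay of positive scalar curvature on a class of open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how slowly the scalar curvature of a complete metric can decay on a class of open manifolds of dimension $n\ge 6$. The class contains $X\times\RR^2$ for every simply connected closed spin manifold $X$. It also contains the interior of every simply connected compact spin manifold whose boundary is connected and has free, free abelian or right-angled Artin fundamental group. Each of these manifolds carries a complete metric of positive scalar curvature. If none of its complete metrics has uniformly positive scalar curvature, then a positive non-increasing function $\sigma$ of the distance occurs as a lower bound at infinity exactly when $y''+\frac{n}{4(n-1)}\sigma y=0$ is non-oscillatory. This proves Gromov's conjecture on the critical rate of decay for the class, with constant $(n-1)/n$. The metrics come from a bordism theorem that preserves any given decay rate. A Dirac operator with an unbounded potential shows that they are optimal.
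\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a non-compact manifold, positive scalar curvature and uniformly positive scalar curvature are different conditions. The standard example is $T^{n-2}\times\RR^2$, which has complete metrics of the first kind and none of the second \cite{GL83}. The gap between the two is measured by the rate at which the scalar curvature must decay. This rate has been studied by minimal surface methods and by index theory \cite{BGS, Cecchini, ChenDecay, Gromov, Orikasa, Zeidler}.

Gromov conjectured that the critical rate depends only on the dimension \cite[\S 3.6.1]{Gromov}; we follow the formulation in \cite{BGS}. Write $r$ for the distance to a base point. The conjecture predicts a constant $C_n>0$ with the following two properties, for every orientable $n$-manifold $M$ that has a complete metric of positive scalar curvature.
\begin{enumerate}
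\item[(G1)] For each $C<C_n$, there is a complete metric on $M$ with $\scal>0$ everywhere and $\scal>C/r^2$ outside a compact set.
\item[(G2)] If such a metric exists for some $C>C_n$, then $M$ has a complete metric of uniformly positive scalar curvature.
\end{enumerate}
In this paper we prove both statements, in a sharper form, for a class of manifolds of any dimension $n\ge6$.

Let $W$ be a compact connected spin $n$-manifold with non-empty connected boundary $Y$, and let $M$ be its interior. We assume that $\pi_1(Y)$ is a right-angled Artin group and that $\pi_1(Y)\to\pi_1(W)$ is the quotient by some of the standard generators. For example, $W$ may be simply connected with $\pi_1(Y)$ free or free abelian. It may also be $X\times D^2$, with $X$ closed and spin and $\pi_1(X)$ any right-angled Artin group, the trivial group included.

Our main result is Theorem \ref{thm.main}. It involves finitely many invariants $\alpha_J(Y)$ with values in the real $K$-theory of a point. If they all vanish, then $M$ has a complete metric of uniformly positive scalar curvature. Otherwise, a smooth, positive, non-increasing function $\sigma$ satisfies $\scal\ge\sigma(r)$ at infinity for some complete metric on $M$ if and only if the equation
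\begin{equation}\label{eq.ode}
 y''+\beta\sigma y=0,\qquad \beta:=\frac{n}{4(n-1)},
\end{equation}
is non-oscillatory. The metric can then be chosen with $\scal>0$ everywhere. Thus (G1) and (G2) hold with $C_n=(n-1)/n$, and the critical constant is attained. As an application, we find the possible rates on $X\times\RR^2$ for all simply connected closed manifolds $X$ of dimension at least four (Corollary \ref{cor.plane}).

We do not prove the conjecture for arbitrary open manifolds. Remark \ref{rmk.nil} gives a reason to doubt (G1) when the fundamental group at infinity is nilpotent and not abelian.

Earlier work on decay rates has dealt mainly with obstructions. In dimension three, (G2) was proved for $C>64$ by Balacheff, Gil Moreno de Mora Sard\`a and Sabourau \cite{BGS}, and for $C>2/3$ by S.~Chen \cite{ChenDecay}. For spin manifolds, quadratic decay was obtained from Dirac operators with potentials by Zeidler \cite{Zeidler}; see also \cite{Cecchini, CZ}. The necessity of our condition is an application of their method. Uniformly positive scalar curvature on interiors of compact manifolds is studied in \cite{CWY, ChenInteriors}, and recent constructions of such metrics on open manifolds are given in \cite{CJJ, Das}.

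Our contribution is on the side of existence, when the cross-section $Y$ has no metric of positive scalar curvature. If $Y$ has a metric with $\scal\ge0$, a warped product gives positive scalar curvature on $Y\times[0,\infty)$. Lott \cite{Lott} gave further examples and discussed which closed manifolds $Y$ can be expected to occur. We show that every simply connected manifold of dimension at least five does (Corollary \ref{cor.end}). This includes Hitchin's exotic spheres, which have no metric with $\scal\ge0$ \cite{Futaki, Hitchin}. A complete metric of positive scalar curvature on $X\times\RR^2$ is sometimes said to exist for every closed $X$, with a reference to \cite[\S7]{RS94}. We do not rely on that statement. By Remark \ref{rmk.warped}, a doubly warped product cannot provide such a metric unless $X$ itself has $\scal\ge0$.

We now describe the proof as a series of reductions, going backwards through the paper. In Section \ref{sec3} we show that $W$ is bordant, as a manifold with boundary, to a disjoint union of products $D^2\times F$ with $\scal_F\ge0$. This uses Stolz's theorem and Ricci-flat representatives of the generators of real $K$-theory, as in Petean's work on the Yamabe invariant \cite{Petean}. In Section \ref{sec2} we show that such a bordism transports any lower bound for the scalar curvature, with no assumption on the fundamental groups. The point is that attaching one handle to a compact manifold changes its interior by two locally finite families of surgeries on compact spheres. The loss of scalar curvature in each of these surgeries can be prescribed separately, so a bound that tends to zero survives. It remains to treat $\RR^2\times F$, which is done in Section \ref{sec1}.

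All manifolds are smooth. They need not be connected unless we say so. The constant $\beta$ is always the one in \eqref{eq.ode}, and $n\ge3$.

\section{Decay rates and model metrics}\label{sec1}

In this section we introduce the lower bounds that will be carried through the surgeries, and we realize them on $\RR^2\times F$.

\subsection{Non-oscillatory rates}
A \emph{rate} is a smooth non-increasing function $\sigma:[0,\infty)\to(0,\infty)$. It is \emph{non-oscillatory} if \eqref{eq.ode} has a solution that is positive on a half-line. Otherwise it is \emph{oscillatory}, and every solution has arbitrarily large zeros. By Sturm comparison, a non-oscillatory rate tends to zero. A rate that equals $C/r^2$ for large $r$ gives an Euler equation, which is non-oscillatory exactly when $\beta C\le1/4$, that is, when
\begin{equation}\label{eq.kneser}
 C\le\frac{n-1}{n}.
\end{equation}

We shall need a strict supersolution of \eqref{eq.ode}, even for the critical rate.

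\begin{lem}\label{lem.ode}
Let $\sigma$ be a non-oscillatory rate. There are $r_0>0$ and a smooth positive function $y$ on a neighborhood of $[r_0,\infty)$ such that
\[
 -y''>\beta\sigma y,\qquad y'>0,\qquad y(r_0)>(r_0+1)\,y'(r_0).
\]
\end{lem}

\begin{proof}
Let $u$ be a positive solution of \eqref{eq.ode} on $[c,\infty)$, $c\ge0$. We may assume that $\int^\infty u^{-2}=\infty$. Indeed, if $I(r):=\int_r^\infty u^{-2}$ is finite, then $uI$ is another positive solution, and $(uI)^{-2}=(1/I)'$ has infinite integral.

Put $G:=1+\int_c^r u^{-2}$ and $y:=u\sqrt G$. A direct computation gives
\[
 y''+\beta\sigma y=-\frac{1}{4y^3},\qquad \frac1{y^{2}}=\frac{G'}{G}.
\]
Thus $y$ is positive and strictly concave on a half-line, so $y'>0$. Since $G\to\infty$, we also have $\int^\infty y^{-2}=\infty$. Hence $y/(r+1)$ cannot be non-decreasing. We take for $r_0>c$ a point where its derivative is negative.
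\end{proof}

\subsection{Controlled manifolds}
Surgery changes the distance function, so we state lower bounds in terms of an auxiliary function.

\begin{defn}\label{def.control}
Let $\tau:[-1,\infty)\to(0,\infty)$ be continuous and non-increasing. Let $M$ be a manifold whose boundary is compact or empty. We call $M$ \emph{$\tau$-controlled} if it has a Riemannian metric and a proper $1$-Lipschitz function $\rho:M\to[-1,\infty)$ such that $\rho$ takes a negative value and
\[
 \scal>\tau\circ\rho\quad\text{on } M.
\]
\end{defn}

Such a metric is complete, because $\rho$ is proper and Lipschitz. If $M$ is connected and the base point $o$ satisfies $\rho(o)<0$, then $r=d(o,\cdot)>\rho$, and hence
\begin{equation}\label{eq.dist}
 \scal>\tau(r)\quad\text{on } M.
\end{equation}
A finite disjoint union of $\tau$-controlled manifolds is $\tau$-controlled. The space $\RR^n$, with the metric of a sufficiently thin capped half-cylinder, is $\tau$-controlled for every $\tau$.

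For a non-oscillatory rate $\sigma$ and $\epsilon>0$, we put
\[
 \sigma_\epsilon(s):=\min\bigl\{\epsilon,\ \sigma(\max\{s,0\})\bigr\},\qquad s\ge-1.
\]
Since $\sigma$ tends to zero, $\sigma_\epsilon(s)=\sigma(s)$ for large $s$.

\begin{prop}\label{prop.model}
Let $(F,g_F)$ be a non-empty closed manifold of dimension $n-2$ with $\scal_F\ge0$, and let $\sigma$ be a non-oscillatory rate. Then $\RR^2\times F$ is $\sigma_\epsilon$-controlled for all sufficiently small $\epsilon>0$.
\end{prop}

\begin{proof}
The scalar curvature of a metric $dt^2+g_t$ is
\begin{equation}\label{eq.scal}
 \scal=\scal_{g_t}-2H'-H^2-|A|^2,
\end{equation}
where $A=\frac12g_t^{-1}g_t'$ and $H=\operatorname{tr}A$. In polar coordinates $(t,\vartheta)$ on $\RR^2$, we use
\begin{equation}\label{eq.warped}
 g=dt^2+f(t)^2d\vartheta^2+a(t)^2g_F,
\end{equation}
with
\[
 \frac{f'}{f}=\frac{1-(n-2)\chi}{w},\qquad \frac{a'}{a}=\frac{\chi}{w}.
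\]
The functions $w>0$ and $0\le\chi\le1/(n-1)$ of $t>0$ will be chosen below. We have $H=1/w$, so \eqref{eq.scal} gives
\begin{equation}\label{eq.w}
 \scal_g\ge\frac{2w'-1-Q(\chi)}{w^2},\qquad Q(\chi):=(1-(n-2)\chi)^2+(n-2)\chi^2.
\end{equation}
The function $Q$ is convex and takes the values $1$ and $1/(n-1)$ at the ends of $[0,1/(n-1)]$. Hence $Q(\chi)\le1$, and $1+Q(\chi)=4\beta$ when $\chi=1/(n-1)$.

Let $y$ and $r_0$ be given by Lemma \ref{lem.ode}, and put $t_0:=r_0+1$. For a small $\delta>0$, choose $\chi$ smooth, with $\chi=0$ on $[0,\delta/2]$ and $\chi=1/(n-1)$ on $[\delta,\infty)$. Set
\[
 w(t):=\delta\tan(t/\delta)\ \text{ for } 0<t\le\delta,\qquad
 w(t):=2\beta\,\frac{y(t-1)}{y'(t-1)}\ \text{ for } t\ge t_0.
\]
On the first interval, $w'>1>2\beta$. On the second,
\[
 w'=2\beta\bigl(1-yy''/(y')^2\bigr)>2\beta.
\]
Lemma \ref{lem.ode} also gives $w(t_0)>2\beta t_0$. Therefore $w(t_0)-w(\delta)>2\beta(t_0-\delta)$ when $\delta$ is small, and $w$ extends smoothly over $[\delta,t_0]$ with $w'>2\beta$.

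Normalize $f=\delta\sin(t/\delta)$ and $a=1$ on $[0,\delta/2]$. Then $g$ is smooth across $t=0$ and has positive scalar curvature there. By \eqref{eq.w}, $\scal_g>0$ everywhere. For $t\ge t_0$, the same inequality gives
\[
 \scal_g\ge-\frac{y''(t-1)}{\beta\,y(t-1)}>\sigma(t-1).
\]
We take $\rho:=t-1$, and any $\epsilon$ smaller than the minimum of $\scal_g$ on $\{t\le t_0\}$.
\end{proof}

\begin{rmk}\label{rmk.warped}
A metric of the form \eqref{eq.warped} cannot have $\scal\ge0$ for all large $t$ unless $\scal_F\ge0$. Suppose that $\scal_F=-c<0$ at some point, so that $m:=\dim F\ge2$. With $z:=(fa^m)^{1/2}$, formula \eqref{eq.scal} gives
\[
 -4z''\ge\bigl(m(a'/a)^2+c/a^2\bigr)z
\]
for large $t$. Multiply by $\phi^2/z$ and integrate by parts, where $\phi=\sqrt t$ on $[t_1,T]$ and $\phi$ is cut off linearly on $[t_1/2,t_1]$ and $[T,2T]$. For a fixed large $t_1$, this yields
\[
 \int_{t_1}^T\bigl(m(a'/a)^2+c/a^2\bigr)\,t\,dt\le4\int(\phi')^2=\log T+O(1).
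\]
By the Cauchy--Schwarz inequality, the first term forces $a(T)=O(T^{1/\sqrt m})$. The integral of the second term then grows at least like a positive power of $T$, a contradiction.
\end{rmk}

\section{A bordism theorem for decay rates}\label{sec2}

In this section, $\tau$ is any function as in Definition \ref{def.control}. We show that being $\tau$-controlled is preserved by surgeries and by handle attachments, and hence by suitable bordisms.

\subsection{Locally finite surgeries}
We use the construction of Gromov and Lawson \cite{GL80}; detailed accounts are in \cite{EF} and \cite[Theorem 3.1]{RS01}. We recall enough of it to keep track of the function $\rho$.

\begin{lem}\label{lem.surgery}
Let $M$ be $\tau$-controlled. Let $(S_i)$ be a locally finite family of disjoint framed spheres in the interior of $M$, each of codimension at least three. Then the manifold $M'$ obtained by surgery on all the $S_i$ is $\tau$-controlled.
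\end{lem}

\begin{proof}
Choose disjoint compact tubular neighborhoods $U_i$ of the $S_i$ that form a locally finite family and miss some point where $\rho<0$. We modify the metric and $\rho$ in each $U_i$ separately, so we drop the index. Let $q\ge3$ be the codimension of $S=S^k$, and let $s$ be the distance to $S$. Put
\[
 e:=\min_U(\scal-\tau\circ\rho)>0,\qquad \rho_-:=\min_U\rho,\qquad \rho_+:=\max_U\rho.
\]

The neck is the hypersurface $N=\{(x,t):(s(x),t)\in\gamma\}$ of $U\times\RR$, for a plane curve $\gamma$. This curve starts along the $s$-axis, in the direction of decreasing $s$, and turns until it is parallel to the $t$-axis. Let $\theta\in[0,\pi/2]$ be the angle through which it has turned, and let $\kappa\ge0$ be its curvature. The projection $p:N\to U$ does not increase lengths. The Gauss equation gives
\[
 \scal_N=\scal\circ p+\Bigl(\frac{(q-1)(q-2)}{s^2}+O(s^{-1})\Bigr)\sin^2\theta
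 -\Bigl(\frac{2(q-1)}{s}+O(1)\Bigr)\kappa\sin\theta,
\]
with error terms independent of $\gamma$. Since $q\ge3$, there are constants $K,s_0>0$ such that
\begin{equation}\label{eq.neck}
 \scal_N\ge\scal\circ p+\frac{\sin\theta}{s}\Bigl(\frac{\sin\theta}{s}-K\kappa\Bigr)
 \quad\text{for } s\le s_0.
\end{equation}

As long as $\theta<\pi/2$, we have $\kappa=-d(\sin\theta)/ds$. Fix a smooth non-increasing function $\phi$ that equals $s^{-1/(2K)}$ for $s\le s_0/2$ and vanishes for $s\ge 3s_0/4$. Define $\gamma$ by $\sin\theta=\eta\phi(s)$, with $\eta>0$ small. The last term in \eqref{eq.neck} is $O(\eta^2)$ on $[s_0/2,s_0]$ and equals $\sin^2\theta/(2s^2)$ for smaller $s$. The angle $\pi/2$ is reached after finite length, at $s_1=\eta^{2K}$. From there we continue $\gamma$ as a straight line. We smooth the jump of the curvature on a short arc, keeping $0\le K\kappa<\sin\theta/s$; this changes $s_1$ as little as we wish. For small $\eta$, we obtain
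\[
 \scal_N>\scal\circ p-e\ge\tau\circ\rho\circ p.
\]

The straight part of the neck is a product $\{s=s_1\}\times[0,L]$, and we take $L>\rho_+-\rho_-$. For small $s_1$, the metric on $\{s=s_1\}\cong S^k\times S^{q-1}$ is isotopic to a product of round metrics through metrics with $\scal\ge s_1^{-2}$. Stretching this isotopy and attaching $D^{k+1}\times S^{q-1}$ closes the neck with a compact cap on which $\scal\ge s_1^{-2}/2$. This is the last step of the construction in \cite{GL80}. We take $\eta$ so small that $\scal>\tau(-1)$ on the straight part and on the cap.

Define $\rho':=\rho\circ p$ on the curved part of the neck. On the straight part, define
\[
 \rho'(x,t):=\max\bigl\{\rho(x),\ \min\{\rho_-+t,\rho_+\}\bigr\},
\]
and on the cap let $\rho':=\rho_+$. These definitions agree where the parts meet. The function $\rho'$ is $1$-Lipschitz, and $\scal>\tau\circ\rho'$ on all three parts.

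Outside the $U_i$ we keep the metric and the function $\rho$. The piece that replaces $U_i$ is compact, and $\rho'\ge\min_{U_i}\rho$ on it. A sublevel set of $\rho$ meets only finitely many $U_i$. Hence $\rho'$ is proper.
\end{proof}

\subsection{Handles attached at infinity}
Let $W$ be a compact $n$-manifold, and let $Y$ be a union of components of $\partial W$. We write $\widehat W:=W\cup(Y\times[0,\infty))$. When $Y=\partial W$, this is diffeomorphic to the interior of $W$. If $W'$ is obtained by attaching a handle to $W$ along $Y$, we form $\widehat{W'}$ with the corresponding part $Y'$ of $\partial W'$.

\begin{prop}\label{prop.handle}
Let $W'$ be obtained from $W$ by attaching a handle of index at most $n-3$ along $Y$. If $\widehat W$ is $\tau$-controlled, then so is $\widehat{W'}$.
\end{prop}

\begin{proof}
A handle of index zero adds a component $\RR^n$, which is $\tau$-controlled. So let the handle be $h=D^{k+1}\times D^q$, attached along $S^k\times D^q\subset Y$, with $k\ge0$ and $q=n-k-1\ge3$. Consider the $(n+1)$-manifold
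\[
 P:=(\widehat W\times[0,1])\cup(h\times[1,\infty)),
\]
glued along $S^k\times D^q\times[1,\infty)\subset\widehat W\times\{1\}$, with corners rounded. Its lower boundary is $\widehat W$. Its upper boundary is
\[
 W\cup(Y\times[0,1])\cup(h\times\{1\})\cup(Y'\times[1,\infty))\cong\widehat{W'}.
\]

Divide $[1,\infty)$ into the intervals $A_j=[2j-1,2j]$ and $B_j=[2j,2j+1]$, $j\ge1$. We can build $P$ in two stages. First we attach the pieces
\[
 h\times A_j=D^{k+1}\times(D^q\times A_j)
\]
along $S^k\times(D^q\times A_j)$. Then we attach the pieces
\[
 h\times B_j=(D^{k+1}\times B_j)\times D^q
\]
along $\partial(D^{k+1}\times B_j)\times D^q$. At each stage the attaching regions are disjoint and form a locally finite family. The first stage changes the upper boundary by surgeries on $k$-spheres, of codimension $q+1$. The second changes it by surgeries on $(k+1)$-spheres, of codimension $q$. Two applications of Lemma \ref{lem.surgery} finish the proof.
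\end{proof}

The argument uses only the smooth structure of the end. It does not require any cross-section to have non-negative scalar curvature.

\subsection{Relative bordism}
Let $W$ be a compact connected spin $n$-manifold with non-empty connected boundary $Y$. Put $\Gamma:=\pi_1(Y)$ and $\pi:=\pi_1(W)$. The classifying maps define a class $[W]$ in the relative bordism group $\Os_n(B\pi,B\Gamma)$ of the map $B\Gamma\to B\pi$.

We shall use Wall's theorem \cite[Theorem 3]{Wall}. It states that a compact connected cobordism of dimension at least six, which is $2$-connected relative to one of its ends, has a handle decomposition on that end with no handles of index less than three.

\begin{thm}\label{thm.bordism}
Let $n\ge6$. Suppose that $[W]\in\Os_n(B\pi,B\Gamma)$ is also represented by a compact spin manifold $W_0$, with arbitrary reference maps, whose interior is $\tau$-controlled. Then the interior of $W$ is $\tau$-controlled.
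\end{thm}

\begin{proof}
The topological steps are those of the bordism theorem for closed manifolds \cite{GL80, RS01}, applied twice. By assumption, there is a spin bordism $V$ over $B\Gamma$ from $\partial W_0$ to $Y$. There is also a spin bordism $U$ over $B\pi$, relative to the boundary $Y$, from $W_1:=W_0\cup V$ to $W$.

We first arrange that $(V,Y)$ is $2$-connected. Surgeries over $B\Gamma$ on $0$-spheres and circles in the interior of $V$ make $V$ connected and $\pi_1(V)\to\Gamma$ bijective. Then $\pi_1(Y)\to\pi_1(V)$ is bijective, and $\pi_2(V,Y)$ is a finitely generated $\ZZ\Gamma$-module and a quotient of $\pi_2(V)$. Its generators are represented by disjoint embedded $2$-spheres, whose normal bundles are trivial because $V$ is spin. Since $n\ge6$, surgery on them kills $\pi_2(V,Y)$. We glue the traces of all these surgeries to $U$.

By Wall's theorem, $V$ is built on $Y$ from handles of index at least three. Dually, $W_1$ is obtained from $W_0$ by attaching handles of index at most $n-3$. Proposition \ref{prop.handle} shows that the interior of $W_1$ is $\tau$-controlled.

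The same procedure, in the interior of $U$, makes $(U,W)$ $2$-connected. By Wall's theorem again, $W$ is obtained from $W_1$ by finitely many interior surgeries of codimension at least three. Lemma \ref{lem.surgery} now applies.
\end{proof}

\section{Dirac operators and the critical rate}\label{sec3}

In this section we find suitable representatives $W_0$ when the fundamental group at infinity is a right-angled Artin group. We then show that the resulting rates cannot be improved.

\subsection{Right-angled Artin groups}
A finite simple graph with vertex set $\mathcal V$ defines a \emph{right-angled Artin group} $\Gamma$. It has one standard generator for each vertex, and its relations say that adjacent generators commute. Free groups and free abelian groups are the two extreme cases. A \emph{clique} is a set $J\subset\mathcal V$, possibly empty, of pairwise adjacent vertices. A model for $B\Gamma$ is the Salvetti complex
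\[
 B\Gamma=\bigcup_{J\text{ a clique}}T^J\subset T^{\mathcal V},
\]
where $T^J$ is the coordinate torus. It has one cell, of dimension $|J|$, for each clique $J$. We give every circle factor of $T^J$ the spin structure that extends over a disc.

Let $\alpha:\Os_*\to KO_*$ be the Atiyah--Bott--Shapiro ring homomorphism. Let $Y$ be a closed spin $m$-manifold with a map to $B\Gamma$, and let $J$ be a clique. Compose the map with the coordinate projection to $T^J$, and take the inverse image $Y_J$ of a regular value of a smooth approximation. Then
\[
 \alpha_J(Y):=\alpha(Y_J)\in KO_{m-|J|}
\]
depends only on the class of $Y$ in $\Os_m(B\Gamma)$.

\begin{lem}\label{lem.generators}
There are closed spin manifolds $B_J$, possibly empty, such that
\[
 [Y]=\sum_J\,[T^J\times B_J]\quad\text{in } \Os_m(B\Gamma).
\]
Each $B_J$ can be chosen to have a metric with $\scal\ge0$, and with $\scal>0$ if $\alpha_J(Y)=0$.
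\end{lem}

\begin{proof}
Build $B\Gamma$ one cell at a time. If $K$ is obtained from $K'$ by attaching the top cell of $T^J$, there is an exact sequence
\[
 \Os_m(K')\longrightarrow\Os_m(K)\longrightarrow\Os_m(K,K')\cong\Os_{m-|J|},
\]
in which $[T^J\times B]$ is mapped to $[B]$. By induction, $[Y]$ has the stated form.

The inverse image of a generic point under $T^{J'}\times B\to T^J$ is empty unless $J\subset J'$. If $J$ is a proper subset of $J'$, this inverse image has a bounding circle as a factor. Hence $\alpha_J(Y)=\pm\alpha(B_J)$.

By Stolz's theorem \cite[Theorem B]{Stolz}, each class in the kernel of $\alpha$ is represented by the total space of a bundle with fibre $\mathbb{HP}^2$ and structure group $PSp(3)$. Such a manifold has a metric of positive scalar curvature. Let $Z$ be a closed $8$-manifold with holonomy $\mathrm{Spin}(7)$ \cite{Joyce}; it is Ricci-flat and has $\hat A(Z)=1$. The non-zero groups $KO_k$, $k\ge0$, are generated by the $\alpha$-invariants of
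\[
 Z^i,\qquad Z^i\times S^1,\qquad Z^i\times S^1\times S^1,\qquad Z^i\times K3,
\]
where these circles have the non-bounding spin structure. All these manifolds have Ricci-flat metrics. So $B_J$ is spin bordant to a disjoint union of Ricci-flat manifolds and a manifold of positive scalar curvature. The Ricci-flat part is not needed when $\alpha(B_J)=0$.
\end{proof}

\subsection{The obstruction}
We use the following index theorem, in the form given by Zeidler \cite[\S2 and Appendix A]{Zeidler}. Let $N$ be a complete spin $n$-manifold, and let $\mathcal A$ be a unital real $C^*$-algebra. Let $D$ be the Clifford-linear Dirac operator of $N$, twisted by a flat bundle of finitely generated projective Hilbert $\mathcal A$-modules. Let $x:N\to\RR$ be smooth, proper and Lipschitz. Consider
\[
 B:=D\,\widehat\otimes\,1+x\,\widehat\otimes\,\varepsilon,
\]
where $\varepsilon$ is an additional self-adjoint Clifford generator with $\varepsilon^2=1$. Then $B$ is self-adjoint and Fredholm. Its index in $KO_{n-1}(\mathcal A)$ is the index of the twisted Dirac operator on any regular level set of $x$.

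The Lichnerowicz formula and the inequality $\langle Du,Du\rangle\le n\langle\nabla u,\nabla u\rangle$ give Friedrich's estimate $D^2\ge\beta\scal$. Therefore, as in \cite{Zeidler},
\begin{equation}\label{eq.callias}
 B^2\ge\beta\scal+x^2-|dx|.
\end{equation}

Suppose that $Y$ is a closed spin $(n-1)$-manifold over $B\Gamma$ with $\alpha_J(Y)\ne0$. Let $\mathcal A$ be the real group $C^*$-algebra of $\ZZ^J$, and pull back the Mishchenko bundle from $T^J$ to $Y$. The twisted Dirac operator of $Y$ then has non-zero index. Indeed, the assembly map $KO_{n-1}(T^J)\to KO_{n-1}(\mathcal A)$ is an isomorphism, and $\alpha_J(Y)$ is the component of the class of $Y$ on the top cell; see \cite{Rosenberg}.

\begin{prop}\label{prop.obstruction}
Let $W$ be a compact connected spin $n$-manifold whose boundary $Y$ has a map to $B\Gamma$ with $\alpha_J(Y)\neq0$ for some clique $J$. Let $\sigma$ be a rate. If the interior $M$ of $W$ has a complete metric with $\scal\ge\sigma(r)$ outside a compact set, then $\sigma$ is non-oscillatory.
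\end{prop}

\begin{proof}
Suppose that $\sigma$ is oscillatory. Identify $M$ with $W\cup(Y\times[0,\infty))$. Choose $a>1$ so large that $\{r\ge a-1\}$ lies in $Y\times(0,\infty)$ and $\scal\ge\sigma(r)$ on this set. Choose $b$ so that a non-zero solution of \eqref{eq.ode} has two zeros in $(a,b)$. The first eigenvalue $\lambda>0$ of the problem
\[
 -(1+\delta)^2y''(s)=\lambda\beta\sigma(s+\delta)\,y(s),\qquad y(a)=y(b)=0,
\]
is less than $1$ when $\delta=0$. By continuity, we can fix $\delta\in(0,1)$ for which it is still less than $1$. Let $y>0$ be the corresponding eigenfunction, and put $h:=-(1+\delta)y'/y$ on $(a,b)$. Then
\begin{equation}\label{eq.riccati}
 (1+\delta)h'(s)=h(s)^2+\lambda\beta\sigma(s+\delta),
\end{equation}
and $h$ increases from $-\infty$ to $+\infty$.

Let $s:M\to\RR$ be smooth, with $|s-r|\le\delta$ and $|ds|\le1+\delta$. Then $s<a$ on $Y\times\{0\}$, and $s>b$ on $Y\times[T,\infty)$ for some $T$. On $E:=\{a<s<b\}$ we have $\scal\ge\sigma(s+\delta)$. Extend the metric of $Y\times[0,T]$ to a metric on $N:=Y\times\RR$ that is a product outside a compact set. Choose $\Lambda>0$ such that $\beta\scal+\Lambda^2\ge2$ on $N$.

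We now truncate $h$. Let $\chi:[\Lambda,\infty)\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $\Lambda$. Define an odd smooth function $\psi$ by $\psi(u)=u$ for $0\le u\le\Lambda$ and
\[
 \frac{1}{\psi(u)}=\frac1\Lambda-\int_\Lambda^u\frac{\chi(v)}{v^2}\,dv\quad\text{for } u\ge\Lambda.
\]
Then $0\le\psi'\le1$ and $u^2\psi'(u)\le\psi(u)^2$. For large $u$, the function $\psi$ is a constant $\psi_\infty\ge\Lambda$. Put $x_0:=\psi(h(s))$ on $E$. Extend $x_0$ by $-\psi_\infty$ where $s\le a$ and on $Y\times(-\infty,0]$, and by $\psi_\infty$ where $s\ge b$ and on $Y\times[T,\infty)$. This is a smooth function on $N$. By \eqref{eq.riccati},
\[
 |dx_0|\le x_0^2+\lambda\beta\sigma(s+\delta)\quad\text{on } E.
\]

Finally, let $x:=x_0+\zeta$. Here $\zeta$ is a smooth, proper, non-decreasing function of the $\RR$-coordinate that vanishes on $[0,T]$ and satisfies $|d\zeta|\le1$. Then $x$ is proper and Lipschitz, and
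\[
 \beta\scal+x^2-|dx|\ge
 \begin{cases}
 (1-\lambda)\beta\sigma(b+\delta)&\text{on } E,\\
 1&\text{on } N\smallsetminus E.
 \end{cases}
\]
By \eqref{eq.callias}, the operator $B$ twisted by the Mishchenko bundle of $\ZZ^J$ is invertible, so its index is zero. On the other hand, a regular level set of $x$ is spin bordant to $Y$ over $T^J$, so the index is not zero. This is a contradiction.
\end{proof}

\subsection{The main theorem}
We can now combine the construction with the obstruction.

\begin{thm}\label{thm.main}
Let $W$ be a compact connected spin manifold of dimension $n\ge6$, with non-empty connected boundary $Y$ and interior $M$. Assume that $\Gamma=\pi_1(Y)$ is a right-angled Artin group. Assume also that $\Gamma\to\pi_1(W)$ is surjective, with kernel normally generated by a set $S$ of standard generators.
\begin{enumerate}
\item[(i)] If $\alpha_J(Y)=0$ for all cliques $J$, then $M$ has a complete metric of uniformly positive scalar curvature.
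\item[(ii)] If $\alpha_J(Y)\ne0$ for some clique $J$, then the following conditions on a rate $\sigma$ are equivalent:
\begin{enumerate}
\item[(a)] $M$ has a complete metric with $\scal\ge\sigma(r)$ outside a compact set;
\item[(b)] $M$ has a complete metric with $\scal>0$ everywhere and $\scal>\sigma(r)$ outside a compact set;
\item[(c)] the equation $y''+\frac{n}{4(n-1)}\sigma y=0$ is non-oscillatory.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
The group $\pi=\pi_1(W)$ is the right-angled Artin group of the subgraph spanned by $\mathcal V\smallsetminus S$. Thus $B\pi$ is a subcomplex of $B\Gamma$, and the map $B\Gamma\to B\pi$ is the retraction that forgets the coordinates in $S$.

Write $[Y]=\sum_J[T^J\times B_J]$ as in Lemma \ref{lem.generators}. For each clique $J$ that meets $S$, choose $v\in J\cap S$ and put
\[
 F_J:=T^{J\smallsetminus\{v\}}\times B_J.
\]
Then $T^J\times B_J$ is the spin boundary of $D^2\times F_J$, and its map to $B\pi$ extends over $D^2\times F_J$. The manifold $Y$ also bounds over $B\pi$. Therefore the sum of the terms with $J\cap S=\emptyset$ is zero in $\Os_{n-1}(B\pi)$, and hence in $\Os_{n-1}(B\Gamma)$. Let
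\[
 W_0:=D^n\sqcup\bigsqcup_{J\cap S\ne\emptyset}D^2\times F_J,
\]
where $D^n$ is mapped to a point and only serves to make $W_0$ non-empty. We have shown that $[\partial W_0]=[Y]$ in $\Os_{n-1}(B\Gamma)$. In the exact sequence
\[
 \Os_n(B\Gamma)\to\Os_n(B\pi)\to\Os_n(B\pi,B\Gamma)\xrightarrow{\ \partial\ }\Os_{n-1}(B\Gamma),
\]
the first map is onto because it is induced by a retraction. So $\partial$ is injective, and $[W_0]=[W]$.

In case (i), each $F_J$ has positive scalar curvature. Product metrics show that the interior of $W_0$ is $\tau$-controlled for a small constant function $\tau$. By Theorem \ref{thm.bordism}, so is $M$.

In case (ii), (b) implies (a) trivially, and (a) implies (c) by Proposition \ref{prop.obstruction}. Assume (c). Each $F_J$ has $\scal\ge0$, so Proposition \ref{prop.model} shows that the interior of $W_0$ is $\sigma_\epsilon$-controlled for small $\epsilon$. By Theorem \ref{thm.bordism}, so is $M$. Now (b) follows from \eqref{eq.dist}. The base point can be moved to any given point by a diffeomorphism.
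\end{proof}

\begin{cor}\label{cor.gromov}
Every manifold $M$ as in Theorem \ref{thm.main} has a complete metric of positive scalar curvature with
\[
 \scal>\frac{n-1}{n\,r^2}\quad\text{outside a compact set.}
\]
Such a metric exists with a larger constant in place of $(n-1)/n$ if and only if $M$ has a complete metric of uniformly positive scalar curvature. In particular, \textup{(G1)} and \textup{(G2)} hold for $M$ with $C_n=(n-1)/n$.
\end{cor}

\begin{proof}
This follows from Theorem \ref{thm.main} and \eqref{eq.kneser}.
\end{proof}

For products of a simply connected manifold with the plane, the spin assumption can be dropped.

\begin{cor}\label{cor.plane}
Let $X$ be a simply connected closed manifold of dimension $n-2\ge4$. Then $X\times\RR^2$ has a complete metric of positive scalar curvature. If $X$ is spin and $\alpha(X)\ne0$, then conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{thm.main} are equivalent for $X\times\RR^2$. In all other cases, $X\times\RR^2$ has a complete metric of uniformly positive scalar curvature.
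\end{cor}

\begin{proof}
If $X$ is spin, apply Theorem \ref{thm.main} to $W=X\times D^2$. Here $\Gamma=\ZZ$, and the two invariants $\alpha_J(X\times S^1)$ are $0$ and $\pm\alpha(X)$. If $X$ is not spin and $\dim X\ge5$, then $X$ has a metric of positive scalar curvature \cite{GL80}, and we take a product metric.

Suppose that $X$ is not spin and $\dim X=4$. Its intersection form is odd, and it is diagonalizable; in the definite case this is Donaldson's theorem \cite{Donaldson}. By \cite{Wall4}, $X$ is $h$-cobordant to a connected sum $X'$ of copies of $\pm\mathbb{CP}^2$, which has a metric of positive scalar curvature. The $s$-cobordism theorem gives $X\times S^1\cong X'\times S^1$. Passing to universal covers and multiplying by $\RR$ gives $X\times\RR^2\cong X'\times\RR^2$.
\end{proof}

The construction also applies to an end whose cross-section does not bound.

\begin{cor}\label{cor.end}
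Let $Y$ be a closed connected manifold of dimension $n-1\ge5$. Assume that $Y$ is simply connected, or that it is spin and $\pi_1(Y)$ is a right-angled Artin group. Then $Y\times[0,\infty)$ has a complete metric of positive scalar curvature with
\[
 \liminf_{r\to\infty}\,r^2\scal\ge\frac{n-1}{n}.
\]
\end{cor}

\begin{proof}
If $Y$ is simply connected and not spin, we use \cite{GL80} and a product metric. Otherwise, Lemma \ref{lem.generators} gives a spin bordism $V$ over $B\pi_1(Y)$ from a manifold $(Y_0,g_0)$ with $\scal\ge0$ to $Y$. By adding a sphere, we may assume that $Y_0$ is non-empty. As in the proof of Theorem \ref{thm.bordism}, we may also assume that $V$ is built on $Y_0\times[0,1]$ from handles of index at most $n-3$.

Let $\sigma$ be a rate that equals $(n-1)/(nr^2)$ for large $r$, and let $y$ and $r_0$ be given by Lemma \ref{lem.ode}. By \eqref{eq.scal}, the metric $dt^2+y(t)^{4/n}g_0$ on $Y_0\times[r_0,\infty)$ has
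\[
 \scal\ge-\frac{y''}{\beta y}>\sigma(t).
\]
So this manifold is $\tau$-controlled, with $\rho=t-r_0-1$ and $\tau(s)=\sigma(s+r_0+1)$. By Proposition \ref{prop.handle}, $V\cup(Y\times[0,\infty))$ is $\tau$-controlled too. We restrict its metric to $Y\times[0,\infty)$, where $r\ge\rho-O(1)$.
\end{proof}

\begin{rmk}\label{rmk.nil}
The models of Section \ref{sec1} have no homogeneous analogue with the same constant when the cross-section is a Heisenberg nilmanifold $Y^3$. Let $dt^2+g_t$ be a metric on $Y\times[1,\infty)$, with each $g_t$ left-invariant and $\scal\ge C/t^2$, $C>0$. We claim that $C\le6/11$, whereas $(n-1)/n=3/4$.

Let $e$ be the unit central vector, and let $A^\circ$ be the trace-free part of $A$. We have $\scal_{g_t}=-\nu^2/2$, where $(\log\nu)'=2A^\circ(e,e)-H/3$. Also $|A|^2\ge H^2/3+\frac32A^\circ(e,e)^2$. Put $u=tH$ and $v=tA^\circ(e,e)$, and let a dot denote $t\,d/dt$. Then \eqref{eq.scal} gives
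\[
 C+\tfrac12(t\nu)^2+\tfrac32v^2\le-2\dot u+2u-\tfrac43u^2,\qquad
 (\log t\nu)^{\textstyle\cdot}=1+2v-\tfrac u3.
\]
The first inequality implies that $u$ is bounded, with $0\le u\le3/2+o(1)$. It then implies that $t\nu$ and $v$ have bounded mean square with respect to $\log t$. Take averages over $[1,t_j]$, where $t_j\to\infty$ and $t_j\nu(t_j)$ is bounded. Subsequential limits $\bar u,\bar v$ of the averages satisfy $1+2\bar v-\bar u/3\le0$. Hence
\[
 C\le2\bar u-\tfrac43\bar u^2-\tfrac38\bigl(1-\tfrac{\bar u}3\bigr)^2\le\tfrac6{11}.
\]
We do not know whether this bound holds for all complete metrics on $Y\times[1,\infty)$, so it is not a counterexample to (G1).
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BGS}
F.~Balacheff, T.~Gil Moreno de Mora Sard\`a, and S.~Sabourau.
Complete 3-manifolds of positive scalar curvature with quadratic decay.
\emph{Math. Ann.}, 2025.

\bibitem{Cecchini}
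S.~Cecchini.
A long neck principle for Riemannian spin manifolds with positive scalar curvature.
\emph{Geom. Funct. Anal.}, 30:1183--1223, 2020.

\bibitem{CZ}
S.~Cecchini and R.~Zeidler.
Scalar and mean curvature comparison via the Dirac operator.
\emph{Geom. Topol.}, 28:1167--1212, 2024.

\bibitem{CWY}
S.~Chang, S.~Weinberger, and G.~Yu.
Positive scalar curvature and a new index theory for noncompact manifolds.
\emph{J. Geom. Phys.}, 149:103575, 2020.

\bibitem{CJJ}
L.~Chen, K.~Jin, and M.~Jovanovic.
Positive scalar curvature on products of noncompact manifolds.
arXiv:2609.30685, 2026.

\bibitem{ChenDecay}
S.~Chen.
Optimal decay constant for complete manifolds of positive scalar curvature with quadratic growth.
Preprint, 2025.

\bibitem{ChenInteriors}
S.~Chen.
Uniformly positive scalar curvature on manifold interiors.
arXiv:2610.07608, 2026.

\bibitem{Das}
A.~Das.
Some constructions of uniformly positive scalar curvature metrics on open manifolds.
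arXiv:2606.19619, 2026.

\bibitem{Donaldson}
S.~K. Donaldson.
An application of gauge theory to four-dimensional topology.
\emph{J. Differential Geom.}, 18:279--315, 1983.

\bibitem{EF}
J.~Ebert and G.~Frenck.
The Gromov--Lawson--Chernysh surgery theorem.
\emph{Bol. Soc. Mat. Mex.}, 27, 2021.

\bibitem{Futaki}
A.~Futaki.
Scalar-flat closed manifolds not admitting positive scalar curvature metrics.
\emph{Invent. Math.}, 112:23--29, 1993.

\bibitem{Gromov}
M.~Gromov.
Four lectures on scalar curvature.
In \emph{Perspectives in Scalar Curvature}, Vol.~1. World Scientific, 2023.

\bibitem{GL80}
M.~Gromov and H.~B. Lawson.
The classification of simply connected manifolds of positive scalar curvature.
\em## Ann. of Math. (2), 111:423--434, 1980.

\bibitem{GL83}
\normalfont M.~Gromov and H.~B. Lawson.
Positive scalar curvature and the Dirac operator on complete Riemannian manifolds.
\emph{Publ. Math. IH\'ES}, 58:83--196, 1983.

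\bibitem{Hitchin}
N.~Hitchin.
Harmonic spinors.
\emph{Advances in Math.}, 14:1--55, 1974.

\bibitem{Joyce}
D.~Joyce.
Compact 8-manifolds with holonomy $\mathrm{Spin}(7)$.
\emph{Invent. Math.}, 123:507--552, 1996.

\bibitem{Lott}
J.~Lott.
Remark about scalar curvature on certain noncompact manifolds.
arXiv:2601.02726, 2026.

\bibitem{Orikasa}
S.~Orikasa.
Linking at infinity and scalar curvature decay on non-compact manifolds.
arXiv:2604.06547, 2026.

\bibitem{Petean}
J.~Petean.
The Yamabe invariant of simply connected manifolds.
\emph{J. Reine Angew. Math.}, 523:225--231, 2000.

\bibitem{Rosenberg}
J.~Rosenberg.
$C^*$-algebras, positive scalar curvature, and the Novikov conjecture. III.
\emph{Topology}, 25:319--336, 1986.

\bibitem{RS94}
J.~Rosenberg and S.~Stolz.
Manifolds of positive scalar curvature.
In \emph{Algebraic Topology and Its Applications}, MSRI Publ. 27, pages 241--267. Springer, 1994.

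\bibitem{RS01}
J.~Rosenberg and S.~Stolz.
Metrics of positive scalar curvature and connections with surgery.
In \emph{Surveys on Surgery Theory}, Vol.~2, pages 353--386. Princeton University Press, 2001.

\bibitem{Stolz}
S.~Stolz.
Simply connected manifolds of positive scalar curvature.
\emph{Ann. of Math. (2)}, 136:511--540, 1992.

\bibitem{Wall4}
C.~T.~C. Wall.
On simply-connected 4-manifolds.
\emph{J. London Math. Soc.}, 39:141--149, 1964.

\bibitem{Wall}
C.~T.~C. Wall.
Geometrical connectivity. I.
\emph{J. London Math. Soc. (2)}, 3:597--604, 1971.

\bibitem{Zeidler}
R.~Zeidler.
Band width estimates via the Dirac operator.
\emph{J. Differential Geom.}, 122:155--183, 2022.

\end{thebibliography}

\end{document}
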